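\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\RR{\mathbb R}
\newcommand\eps{\epsilon}
\newcommand\del{\partial}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\loc{\mathrm{loc}}
\newcommand\ut{\widetilde u}
\newcommand\chib{\overline\chi}
\newcommand\sigb{\overline\sigma}
\newcommand\step[1]{\par\smallskip\noindent{\bf #1}}

\begin{document}

\title{The zero viscosity--capillarity limit for finite energy flows.\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Germain and LeFloch proved that finite energy solutions of the one-dimensional Navier--Stokes--Korteweg system converge to weak solutions of the isentropic Euler system as the viscosity and capillarity vanish. We give a short proof, which includes the reduction of the Young measure, a step they quote from earlier work. Tartar's commutation relation implies that the entropy kernel, divided by its average, has a smooth autocorrelation in the kinetic variable. This quotient is then smooth itself, which is possible only for a Dirac mass. No fractional derivatives or singular products are needed, and neither is the cubic estimate for the velocity. The proof applies to every adiabatic exponent $\gamma>1$ and dispenses with the growth rate condition of the original theorem.
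\end{abstract}

\section{Introduction and outline}

\subsection{The Euler and Navier--Stokes--Korteweg systems}

We consider the {\bf Euler system} of a polytropic gas in $Q=(0,\infty)\times\RR$,
\begin{equation}\label{euler}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p)_x=0,\qquad p=k\rho^\gamma,\quad k>0,\quad\gamma>1 .
\end{equation}
We write $m=\rho u$, $U=(\rho,m)$, $\theta=(\gamma-1)/2$ and $c=\sqrt{p'(\rho)}/\theta$. Thus $c$ is a constant multiple of $\rho^\theta$, and $u\pm c$ are the Riemann invariants. The energy relative to a density $\rho_\star\ge0$ at infinity is
\[
E(U)=\frac{m^2}{2\rho}+\frac{p(\rho)-p(\rho_\star)-p'(\rho_\star)(\rho-\rho_\star)}{\gamma-1}.
\]
It is nonnegative, convex and lower semicontinuous on $\{\rho\ge0\}$, provided $m^2/\rho$ is read as $0$ at the origin and as $+\infty$ when $\rho=0\ne m$.

For $0<\eps\le1$, the {\bf Navier--Stokes--Korteweg system} is
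\begin{equation}\label{nsk}
\begin{gathered}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p)_x=S_x,\\
S=\mu^\eps u_x+\rho\kappa^\eps\rho_{xx}+\tfrac12\big(\rho(\kappa^\eps)'-\kappa^\eps\big)\rho_x^2,
\end{gathered}
\end{equation}
with $\mu^\eps=\eps\mu(\rho)$ and $\kappa^\eps=\delta(\eps)\kappa(\rho)$. The functions $\mu>0$ and $\kappa\ge0$ are smooth for $\rho>0$. Following Germain and LeFloch \cite{GL}, we assume
\begin{equation}\label{mild}
\mu(0+)=0,\qquad \rho|\mu'|\lesssim\mu,\qquad \rho|\kappa'|\lesssim\kappa,
\end{equation}
together with their {\bf tame capillarity condition}
\begin{equation}\tag{TC}\label{TC}
\kappa\lesssim\mu^2/\rho^3,\qquad 0\le\delta(\eps)\lesssim\eps^2 .
\end{equation}
Here $a\lesssim b$ means $a\le Cb$. Except in Section~\ref{sec:chain}, constants are independent of $\eps$.

\subsection{The zero viscosity--capillarity limit}

The effective velocity of Bresch and Desjardins \cite{BD} and the dissipation are
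\[
\ut=u+\frac{\mu^\eps}{\rho^2}\rho_x,\qquad
D=\mu^\eps\big(u_x^2+c_x^2\big)+\mu^\eps\kappa^\eps\Big(\frac{\rho_{xx}^2}{\rho}+\frac{\rho_x^4}{\rho^3}\Big),
\]
where $c_x^2=p'(\rho)\rho_x^2/\rho^2$. The energy--dissipation inequality and the bound on the initial energies assumed in \cite[Theorem 1.2]{GL} give, uniformly in $\eps$,
\begin{equation}\tag{ED}\label{ED}
\sup_{t\ge0}\int_\RR\big(E(U)+\rho\ut^2\big)\,dx+\iint_Q D\,dtdx\le C_0 .
\end{equation}

A {\sl weak solution} of \eqref{nsk} is a distributional solution of the Cauchy problem with continuous density, as in \cite{GL}. Derivatives are taken in the open set $\{\rho>0\}$, and $u,\ut,S,D$ are set to zero on the vacuum. Like \cite{GL}, we work with solutions that obey the entropy balance law \eqref{balance} below, which results from multiplying \eqref{nsk} by the gradient of a weak entropy.

\begin{theorem}[Convergence to the Euler system]\label{main}
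Let $\gamma>1$ and $\rho_\star\ge0$, and assume \eqref{mild} and \eqref{TC}. Let $U^\eps$ be such solutions of \eqref{nsk}, with initial data $U_0^\eps$, satisfying \eqref{ED}. Along a subsequence $\eps\to0$,
\[
U^\eps\to U\quad\text{almost everywhere and in }L^1_\loc([0,\infty)\times\RR),
\]
and $u^\eps\to u$ almost everywhere on $\{\rho>0\}$. The limit is a weak solution of \eqref{euler}, its initial value $U_0$ is the weak limit of $U_0^\eps$, and $\int E(U(t))\,dx\le C_0$ for all $t\ge0$. If $\rho_\star=0$ and $\int\rho_0^\eps\,dx$ is bounded, then $\int\rho(t)\,dx=\int\rho_0\,dx<\infty$ for all $t\ge0$.
\end{theorem}

This contains \cite[Theorem 1.2]{GL}. That theorem also requires $\gamma\le5/3$, the growth rate condition ($\mu\lesssim\rho^{2/3}$ and $\rho\kappa'+5\kappa\ge0$), and a strong coercivity condition. Coercivity serves to derive \eqref{ED}, which is a hypothesis of both statements. Existence for fixed $\eps$ is a separate result (\cite[Theorem 1.1]{GL}; see also \cite{ABS}), which we neither use nor reprove.

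The balance law is used without justification in \cite[Propositions 4.3 and 4.4]{GL}. In Section~\ref{sec:chain} we prove it for every weak solution without vacuum, and for every weak solution when $\mu(\rho)\gtrsim\rho$ near $\rho=0$. We also show that, whatever $\mu$, the theorem covers the cavitating solutions obtained by the approximation of \cite{GL}. For other distributional solutions, with vacuum and a more degenerate viscosity, the balance law remains an assumption, here as there.

\subsection{Earlier work and the method of proof}

Compensated compactness \cite{Murat,Tartar} was applied to bounded solutions of \eqref{euler} by DiPerna \cite{DiPerna}, by Ding, Chen, and Luo \cite{DCL}, by Lions, Perthame, and Tadmor \cite{LPT}, and by Lions, Perthame, and Souganidis \cite{LPS}. LeFloch and Westdickenberg \cite{LW} treated finite energy solutions for $\gamma\le5/3$. Chen and Perepelitsa \cite{CP} simplified their argument, extended it to all $\gamma>1$, and obtained the inviscid limit for constant viscosity. Density-dependent viscosity and capillarity were included in \cite{HPWWZ,CH,GL}.

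For $\gamma<3$, the hard step in this theory is to show that the Young measure is a Dirac mass. The established method takes derivatives of order $(\gamma+1)/(2\gamma-2)$ of the entropy kernel and studies products of the resulting measures and principal values \cite{LPS,LW,SS}. In \cite{GL} this step is quoted from \cite{LW}. Our proof has three parts.

\step{1. One estimate for the stress (Section~\ref{sec:stress}).} Viscosity and capillarity enter only through $S$, which tends to zero in $L^2$. The inequalities used are those of \cite{GL}, applied once to $S$ instead of term by term.

\step{2. Two integrability properties (Section~\ref{sec:int}).} The estimate for the pressure is that of \cite{LW,CP}, which goes back to \cite{DOW}. In place of a bound on $\rho|u|^3$, we show only that the momentum flux does not concentrate, and this removes the growth rate condition. Odd weights come from \cite{LPT} and weights supported at large velocities from \cite{LW}. Truncated weights also appear in \cite{CKV}.

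\step{3. Reduction by autocorrelation (Section~\ref{sec:young}).} We divide the commutation relation by the averaged kernels, as was done in \cite{LPT} for $\gamma\ge3$. It then states that a difference quotient is a positive definite kernel. That this forces regularity is familiar from Loewner's theorem \cite{Loewner}, but here one change of variables suffices. To our knowledge this argument, Proposition~\ref{reduction}, is new.

\smallskip
Apart from the classical formula for the weak entropies, we quote only the three general tools stated in Section~\ref{sec:tools}.

\section{Entropy balance laws and the viscous--capillary stress}\label{sec:stress}

\subsection{Weak entropies}

Let $\lambda=\frac{3-\gamma}{2(\gamma-1)}>-\frac12$. Let $M$ be the probability density proportional to $(1-y^2)^\lambda$ for $|y|<1$ and equal to zero elsewhere. Note that $M\in L^2(\RR)$. The entropy and entropy flux kernels are
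\begin{equation}\label{kernels}
\chi(U;v)=\frac\rho c\,M\Big(\frac{v-u}{c}\Big),\qquad \sigma(U;v)=\big(\theta v+(1-\theta)u\big)\chi(U;v),
\end{equation}
both being zero when $\rho=0$. A {\sl weight} is a smooth function $\psi$ with $\psi'$ and $\psi''$ bounded. By \cite{LPT}, every weight defines an entropy pair of \eqref{euler}:
\begin{equation}\label{pairs}
\begin{aligned}
\eta^\psi&=\int\psi\chi\,dv=\rho\int\psi(u+cy)M(y)\,dy,\\
q^\psi&=\int\psi\sigma\,dv=\rho\int(u+\theta cy)\,\psi(u+cy)M(y)\,dy .
\end{aligned}
\end{equation}
The weights $1$ and $v$ give the pairs $(\rho,m)$ and $(m,\rho u^2+p)$. The {\bf entropy balance law} for \eqref{nsk} is
\begin{equation}\label{balance}
\del_t\eta^\psi+\del_xq^\psi=\del_x\big(\eta^\psi_mS\big)-S\,\del_x\eta^\psi_m,
\qquad \eta_m^\psi=\int\psi'(u+cy)M(y)\,dy .
\end{equation}

We shall often use the following consequence of Young's inequality:
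\begin{equation}\label{local}
\rho u^2+\rho c^2+(\rho+|m|+\rho c)^{r_0}\lesssim1+E(U),\qquad r_0=\frac{2\gamma}{\gamma+1}>1 .
\end{equation}

\subsection{Estimate of the stress}

We omit the superscript $\eps$ on the solutions when no confusion can arise.

\begin{proposition}[Structure of the entropy production]\label{stress}
There is a function $\omega(\eps)\to0$ such that, for every weight $\psi$,
\begin{equation}\label{H}
\del_t\eta^\psi+\del_xq^\psi=\del_xA+B,\qquad
\|A\|_{L^2(Q)}\le\omega(\eps)\|\psi'\|_\infty,\qquad |B|(Q)\lesssim\|\psi''\|_\infty ,
\end{equation}
where $|B|(Q)$ is the total variation of the measure $B$.
\end{proposition}

\begin{proof}
The function $\mu^\eps(\rho)c$ is continuous and vanishes on the vacuum. Elsewhere, by \eqref{mild} and \eqref{local},
\[
|\del_x(\mu^\eps c)|\lesssim\mu^\eps c\,|\rho_x|/\rho=\rho c\,|\ut-u|\lesssim1+E(U)+\rho\ut^2 .
\]
By \eqref{ED}, its oscillation on unit intervals is uniformly bounded, and each such interval contains a point where $\rho\le C$. Hence $\mu^\eps c\lesssim1$. Treating $\rho\le L$ and $\rho>L$ separately, we get
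\[
\sup_Q\mu^\eps(\rho)\lesssim\inf_{L>0}\Big(\eps\sup_{(0,L]}\mu+L^{-\theta}\Big)\longrightarrow0\qquad(\eps\to0).
\]
Next, \eqref{mild} and \eqref{TC} give
\begin{equation}\label{S}
S^2\lesssim(\mu^\eps u_x)^2+\rho^3(\kappa^\eps)^2\Big(\frac{\rho_{xx}^2}{\rho}+\frac{\rho_x^4}{\rho^3}\Big)\lesssim\mu^\eps D .
\end{equation}
Thus $\|S\|_{L^2(Q)}\le\omega(\eps)\to0$ and $|S|(|u_x|+|c_x|)\lesssim D$. Since $|\eta_m^\psi|\le\|\psi'\|_\infty$ and $|\del_x\eta^\psi_m|\le\|\psi''\|_\infty(|u_x|+|c_x|)$, the claim follows from \eqref{balance}.
\end{proof}

Sections~\ref{sec:int} and~\ref{sec:young} use only \eqref{H}, the bound $\int E(U^\eps)\,dx\le C_0$, the local boundedness of each $\rho^\eps$, and the initial condition. In those sections $S$ stands for the function $A$ associated with $\psi=v$.

\section{Integrability of the pressure and of the momentum flux}\label{sec:int}

\subsection{The pressure}

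\begin{lemma}[Gain of one power of the density]\label{pressure}
The family $\rho^\eps$ is bounded in $L^{\gamma+1}_\loc(Q)$.
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(Q)$, set $h=\int_{-\infty}^x\phi\rho\,dx'$ and $h_1=\int_{-\infty}^x(\phi_t\rho+\phi_xm)\,dx'$. Both are uniformly bounded by \eqref{local}. Moreover $h_x=\phi\rho$ and, by the mass equation, $h_t=h_1-\phi m$. For fixed $\eps$ we have $\rho\in L^\infty_\loc$ and $m\in L^2_\loc$, so after mollification we may test the momentum equation with $\phi h$. The two terms $\phi^2m^2$ cancel, leaving
\[
\iint\phi^2\rho p=\iint\phi^2\rho S-\iint\Big(m(\phi_th+\phi h_1)+(\rho u^2+p-S)\phi_xh\Big).
\]
The last integral is uniformly bounded. The first one on the right is absorbed by means of $2\rho|S|\le\rho p+C+S^2$.
\end{proof}

\subsection{The momentum flux}

Fix a smooth odd function $\Psi$ with $0\le\Psi'\le1$, with $\Psi=0$ on $[-1,1]$, and with $\Psi'=1$ outside $[-2,2]$. The weight $\psi_R(v)=R\Psi(v/R)$ satisfies
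\[
|\psi_R(v)|\le|v|\,{\bf 1}_{|v|>R},\qquad |v-\psi_R(v)|\le2R,\qquad |\psi_R'|\le1,\qquad|\psi_R''|\lesssim1/R .
\]
Its entropy pair is denoted by $(\eta^R,q^R)$.

\begin{lemma}[No concentration]\label{tail}
One has $q^R\ge0$. For $T,L>0$ and all large $R$,
\[
\limsup_{\eps\to0}\int_0^T\!\!\int_{-L}^Lq^R(U^\eps)\,dxdt\le\frac{C(T,L)}R .
\]
\end{lemma}

\begin{proof}
Since $\psi_R$ is odd and nondecreasing and $M$ is even, both $u\int\psi_R(u+cy)M\,dy$ and $\int y\psi_R(u+cy)M\,dy$ are nonnegative. Hence $q^R\ge0$. With $N=|u|+c$ and $R$ large,
\begin{equation}\label{large}
R\,|\eta^R|+q^R\lesssim\rho N^2\,{\bf 1}_{N>R}\lesssim E(U).
\end{equation}
The last inequality is clear if $|u|\ge c$. Otherwise $N>R$ implies $c>R/2$, and $\rho c^2\lesssim E(U)$ at large densities.

Choose $\zeta\in C_c^\infty(\RR)$ with $\zeta'=1$ on $[-L,L]$, $\zeta'\ge-1/R$ and $|\zeta|\le2L$. Choose $a\in C_c^\infty(0,T)$ with $0\le a\le1$ and $\int|a'|\le2$. Testing \eqref{H} with $a\zeta$ and using \eqref{large}, we find
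\[
\iint a\zeta'q^R=-\iint a'\zeta\eta^R+\iint a\zeta'A-\iint a\zeta\,dB\le\frac{CL}R+\sqrt T\,\|\zeta'\|_{L^2}\,\omega(\eps).
\]
By \eqref{large} again, the left-hand side is at least $\iint_{|x|<L}aq^R-CT/R$. Let $a\uparrow1$ on $(0,T)$, and then let $\eps\to0$.
\end{proof}

\section{Reduction of the Young measure and convergence}\label{sec:young}

\subsection{The commutation relation}\label{sec:tools}

We use three classical facts.
\begin{itemize}
\item {\bf Young measures} \cite{Ball,Muller}. A sequence $U^\eps$ bounded in $L^1_\loc(Q)$, with values in a closed set, has a subsequence that generates probability measures $\nu_{t,x}$ on that set. Write $\la F\ra=\int F\,d\nu_{t,x}$. Then $F(U^\eps)\rightharpoonup\la F\ra$ if $F$ is continuous and $F(U^\eps)$ is bounded in $L^r_\loc$ for some $r>1$. If $F\ge0$ is lower semicontinuous and $K$ is compact, then $\iint_K\la F\ra\le\liminf\iint_KF(U^\eps)$. If almost every $\nu_{t,x}$ is a Dirac mass, the subsequence converges locally in measure.
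\item {\bf Murat's lemma} \cite{Murat2,Dafermos}. Let a sequence be bounded in $W^{-1,r}_\loc$ for some $r>2$. If it is the sum of a precompact sequence in $H^{-1}_\loc$ and a bounded sequence of measures, then it is precompact in $H^{-1}_\loc$.
\item {\bf The div-curl lemma} \cite{Murat,Tartar}. For $i=1,2$, let $(a_i^\eps,b_i^\eps)\rightharpoonup(a_i,b_i)$ in $L^2_\loc$, with $\del_ta_i^\eps+\del_xb_i^\eps$ precompact in $H^{-1}_\loc$. Then $a_1^\eps b_2^\eps-a_2^\eps b_1^\eps\to a_1b_2-a_2b_1$ in the sense of distributions.
\end{itemize}

Let $\nu_{t,x}$ be generated by a subsequence of $U^\eps$ in the half-plane $\{\rho\ge0\}$. At almost every point, $\la\rho^{\gamma+1}\ra$ and $\la E\ra$ are finite, by Lemma~\ref{pressure} and the energy bound. In particular, the only vacuum state that can carry mass is $U=0$.

Let $\psi\in C_c^\infty(\RR)$. When $u+cy$ lies in its support and $|y|<1$, we have $|u+\theta cy|\lesssim1+c$. Since $M\in L^2$, we also have $\int|\psi(u+cy)|M\,dy\lesssim\min(1,c^{-1/2})$. Therefore
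\[
|\eta^\psi|+|q^\psi|\lesssim\rho\,(1+\sqrt c\,).
\]
So these functions are continuous on the half-plane. By Lemma~\ref{pressure}, along $U^\eps$ they are bounded in $L^r_\loc(Q)$ with $r=(2+2\theta)/(1+\theta/2)>2$. Murat's lemma and \eqref{H} now allow us to apply the div-curl lemma, which gives
\[
\la\eta^{\psi_1}q^{\psi_2}-\eta^{\psi_2}q^{\psi_1}\ra=\la\eta^{\psi_1}\ra\la q^{\psi_2}\ra-\la\eta^{\psi_2}\ra\la q^{\psi_1}\ra .
\]

Put $\chib(v)=\la\chi(v)\ra$ and $\sigb(v)=\la\sigma(v)\ra$. Because $\int\chi\,dv=\rho$ and $|\sigma|\lesssim(|v|+c)\chi$, the finiteness of $\la\rho^{\gamma+1}\ra$ gives $\chib\in L^1$, $\sigb\in L^1_\loc$ and $\la\chi(v)\chi(w)\ra\in L^1(\RR^2)$. Let $\psi_1,\psi_2$ run through a countable dense family and use \eqref{kernels}. At almost every $(t,x)$ we obtain
\begin{equation}\label{tartar}
\theta\,(w-v)\,\la\chi(v)\chi(w)\ra=\chib(v)\sigb(w)-\chib(w)\sigb(v)\qquad\text{for a.e. }(v,w)\in\RR^2 .
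\end{equation}

\subsection{Reduction by autocorrelation}

\begin{proposition}[Reduction to a Dirac mass]\label{reduction}
Let $\gamma>1$. A probability measure $\nu$ on $\{\rho>0\}\cup\{0\}$ that satisfies $\la\rho^{\gamma+1}\ra<\infty$ and \eqref{tartar} is a Dirac mass.
\end{proposition}

\begin{proof}
We may assume $\nu\neq\delta_0$. A state $U\ne0$ is determined by the interval $I_U=(u-c,u+c)$ on which $\chi(U;\cdot)>0$. The kernel $\chi$ is lower semicontinuous in $(U,v)$, so $\chib$ is lower semicontinuous by Fatou's lemma. Hence $\Omega=\{\chib>0\}$ is open and $1/\chib$ is locally bounded on $\Omega$. Moreover, $I_U\subset\Omega$ for every $U\neq0$ in the support of $\nu$. On $\Omega$ we set
\[
f_U(v)=\frac{\chi(U;v)}{\chib(v)},\qquad V(v)=\frac{\sigb(v)}{\theta\,\chib(v)}\in L^1_\loc(\Omega).
\]
Then \eqref{tartar} becomes
\begin{equation}\label{loewner}
\la f(v)f(w)\ra=\frac{V(w)-V(v)}{w-v}\qquad\text{for a.e. }(v,w)\in\Omega^2 .
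\end{equation}

\step{1. Almost every $f_U$ is smooth.}
Take a real $\varphi\in C_c^\infty(\Omega)$ and put $g_U=\varphi f_U$, so that $\|g_U\|_{L^1}\lesssim\rho$. The averaged autocorrelation
\[
\Gamma(s)=\Big\la\int g(v)g(v+s)\,dv\Big\ra
\]
is integrable because $\la\rho^2\ra<\infty$, and its Fourier transform is $\la|\widehat g(\xi)|^2\ra$. By \eqref{loewner} and a translation of $v$, for almost every $s$,
\[
\Gamma(s)=\int\varphi(v)\varphi(v+s)\,\frac{V(v+s)-V(v)}s\,dv
=\int\varphi(v)V(v)\,\frac{\varphi(v-s)-\varphi(v+s)}s\,dv .
\]
The last quotient equals $-\int_{-1}^1\varphi'(v+ys)\,dy$, and $\varphi V$ is integrable with compact support. Thus $\Gamma$ agrees almost everywhere with a function in $C_c^\infty(\RR)$. Its Fourier transform therefore decays rapidly, and
\[
\Big\la\int(1+\xi^2)^n\,|\widehat g(\xi)|^2\,d\xi\Big\ra<\infty\qquad\text{for every }n .
\]
So $g_U$ belongs to every Sobolev space $H^n$, for $\nu$-almost every $U$. Exhausting $\Omega$ with countably many $\varphi$, we conclude that, for $\nu$-almost every $U$, the function $f_U$ has a smooth representative on $\Omega$.

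\step{2. Almost every $I_U$ is a component of $\Omega$.}
Let $U\ne0$ be such a state, and suppose that an endpoint $b$ of $I_U$ lies in $\Omega$. The smooth function $f_U$ vanishes on one side of $b$, hence to infinite order at $b$. In particular, $f_U(v)\lesssim|v-b|^{\lambda+1}$ near $b$. On the other side of $b$ we have $\chi(U;v)\gtrsim|v-b|^\lambda$, and so
\[
\chib(v)=\chi(U;v)/f_U(v)\gtrsim|v-b|^{-1}
\]
almost everywhere on that side near $b$. This contradicts $\chib\in L^1$. Hence, for $\nu$-almost every $U\neq0$, the interval $I_U$ lies in $\Omega$ and has no endpoint in $\Omega$. It is a connected component of $\Omega$.

\step{3. Conclusion.}
Since $\Omega$ has countably many components, $\nu$ has an atom $U\ne0$, of mass $\alpha>0$ say. The intervals of almost all other states are disjoint from $I_U$. On $I_U$ we therefore have $\chib=\alpha\chi(U;\cdot)$, $f_U=1/\alpha$ and $V(v)=v+\text{const}$. On $I_U\times I_U$, equation \eqref{loewner} then reads $1/\alpha=1$. Thus $\nu=\delta_U$.
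\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\step{1. Convergence of the density and momentum.}
By Proposition~\ref{reduction}, a further subsequence $U^\eps$ converges almost everywhere to some $U$, with $m=0$ wherever $\rho=0$. Hence $u^\eps\to u$ almost everywhere on $\{\rho>0\}$. By \eqref{local} and Vitali's theorem, $U^\eps\to U$ in $L^1(K)$ for every $K=(0,T)\times(-L,L)$.

\step{2. Convergence of the momentum flux.}
Write
\[
P(U):=\rho u^2+p=q^R+q^{v-\psi_R},\qquad |q^{v-\psi_R}|\le2R\,(|m|+\theta\rho c).
\]
This bound shows that $q^{v-\psi_R}(U^\eps)$ converges almost everywhere, including on the vacuum. By \eqref{local} it also converges in $L^1(K)$. By Fatou's lemma, the estimate of Lemma~\ref{tail} holds for $q^R(U)$ as well. Consequently,
\[
\limsup_{\eps\to0}\|P(U^\eps)-P(U)\|_{L^1(K)}\le2C(T,L)/R ,
\]
and we let $R\to\infty$. We may also assume that $U_0^\eps\rightharpoonup U_0$ in $L^{r_0}_\loc(\RR)$. Since $S\to0$ in $L^2(Q)$, the weak formulation of \eqref{nsk} passes to the limit. So $U$ solves \eqref{euler} with data $U_0$.

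\step{3. Energy and mass.}
Fatou's lemma gives $\int E(U(t))\,dx\le C_0$ for almost every $t$. By \eqref{euler} and \eqref{local}, $U$ has a representative that is weakly continuous in time with values in $L^{r_0}_\loc(\RR)$. As $E$ is convex and lower semicontinuous, the bound holds for all $t$.

Finally, let $\phi\in C_c^\infty(-2,2)$ be nonincreasing in $|x|$ and equal to $1$ near $0$. For $L\ge1$, the Cauchy--Schwarz inequality gives $\int_{|x|<2L}|m|\,dx\lesssim L^{1/2}$. The mass equation then yields
\[
\Big|\int\big(\rho(t)-\rho_0\big)\phi(x/L)\,dx\Big|\lesssim tL^{-1/2}.
\]
Letting $L\to\infty$, we obtain $\int\rho(t)\,dx=\int\rho_0\,dx\le\liminf\int\rho_0^\eps\,dx$. \qed

\section{Validity of the balance law for weak solutions}\label{sec:chain}

This section justifies the identity \eqref{balance}, which is taken for granted in \cite{GL}. Here $\eps$ and $\psi$ are fixed. Recall that \eqref{S} and $S\in L^2(Q)$ were obtained without using \eqref{balance}.

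\subsection{The chain rule}

\begin{proposition}[Balance law for distributional solutions]\label{chain}
Every distributional solution of \eqref{nsk} with continuous density that satisfies \eqref{ED} obeys \eqref{balance} in the open set $\{\rho>0\}$. If $\mu(\rho)\gtrsim\rho$ for $\rho\le1$, it obeys \eqref{balance} in all of $Q$.
\end{proposition}

\begin{proof}
{\bf 1. Away from the vacuum.}
On a compact rectangle in $\{\rho>0\}$, \eqref{ED} gives $\rho\in L^\infty_tH^1_x$ and $u\in L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^4_{t,x}$. Hence $m\in L^2_tH^1_x$, $\rho_t\in L^2_{t,x}$ and $m_t\in L^2_tH^{-1}_x$. In the variables $(\rho,m)$ we have there $|\eta_\rho|+|\nabla\eta_m|\lesssim1+|m|$.

Let $U_j$ be mollifications of $U$. On a smaller rectangle, $\eta_\rho(U_j)$ converges in $L^2_{t,x}$. Also, $\eta_m(U_j)$ is bounded in $L^2_tH^1_x$, so it converges weakly in that space. The time derivatives of $U_j$ converge strongly in the dual spaces. Therefore $\del_t\eta=\eta_\rho\rho_t+\eta_mm_t$. For almost every $t$, the chain rule in $H^1_x$ gives $\del_xq=\eta_\rho m_x+\eta_mP_x$. Adding the two identities proves \eqref{balance} on $\{\rho>0\}$.

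\step{2. Across the vacuum.}
Let $\beta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $\phi\in C_c^\infty(Q)$ and $0<\tau<1/2$, test \eqref{balance} with $\phi\,\beta(\rho/\tau)$. This function is continuous, belongs to $H^1$, and has compact support in $\{\rho>0\}$. The cutoff produces the extra term
\[
\iint\frac\phi\tau\,\beta'(\rho/\tau)\Big(-\rho\eta u_x+(q-u\eta)\rho_x-\eta_mS\rho_x\Big).
\]
For $\rho\le1$, formula \eqref{pairs} gives $|\eta|\lesssim\rho(1+|u|)$ and $|q-u\eta|\lesssim\rho c^2\lesssim\rho$. The integrand is thus bounded by a multiple of
\[
{\bf 1}_{\tau<\rho<2\tau}\Big(\rho(1+|u|)|u_x|+|\rho_x|+|S||\rho_x|/\rho\Big).
\]
If $\mu\gtrsim\rho$, then $\rho u_x^2\lesssim D$ and $\rho_x^2\lesssim\mu\rho_x^2/\rho^2\lesssim\rho(\ut-u)^2$. By \eqref{S} and \eqref{ED}, the last bracket is then integrable on $\{0<\rho<1\}\cap\operatorname{supp}\phi$. Hence the extra term tends to zero with $\tau$. The other terms converge by dominated convergence.
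\end{proof}

In \cite{GL} the term $\rho\kappa^\eps\rho_{xx}$ is defined as $(\rho\kappa^\eps\rho_x)_x-(\rho\kappa^\eps)'\rho_x^2$. The same cutoff shows that this agrees with our definition, for any $\mu$. Indeed, the error is bounded by a multiple of ${\bf 1}_{\tau<\rho<2\tau}\,\kappa^\eps\rho_x^2$, and $\kappa^\eps\rho_x^2\lesssim\rho(\ut-u)^2$ by \eqref{TC}.

\subsection{Cavitating solutions obtained by approximation}

The cavitating solutions of \cite[Section 3]{GL} are limits of solutions $U^{\eps,n}$ without vacuum, with viscosity $\mu^\eps+1/n$. These obey \eqref{ED} uniformly, and $U^{\eps,n}$ and $P(U^{\eps,n})$ converge in $L^1_\loc$ to $U^\eps$ and $P(U^\eps)$. Theorem~\ref{main} holds for any such limits, because \eqref{H} is stable under this convergence. The same idea underlies the renormalized solutions of Lacroix-Violet and Vasseur \cite{LV}.

Indeed, Proposition~\ref{chain} and the proof of Proposition~\ref{stress} give \eqref{H} for $U^{\eps,n}$, with $\omega(\eps)^2+C/n$ in place of $\omega(\eps)^2$. Since $|\eta^\psi|+|q^\psi|\lesssim\rho+P$, the entropy pairs converge in $L^1_\loc$ by dominated convergence. Along a subsequence, $A$ and $B$ converge weakly in $L^2$ and in the sense of measures, respectively. Hence $U^\eps$ satisfies \eqref{H}, and Sections~\ref{sec:int} and~\ref{sec:young} apply.

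\end{document}
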